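\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{ytableau}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\sgn}{sgn}

\title[On the global conjugacy classes of $S_n$]
{On the global conjugacy classes of $S_n$:\\ a short proof of Sundaram's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sundaram determined the conjugacy classes of $S_n$ on which the conjugation
action contains every irreducible. For $n\geq 2$, their cycle types are the
partitions into two or more distinct odd parts, other than $(3,1)$ and $(5,3)$.
A short proof of this theorem is given, using only textbook facts. The required
case of Swanson's theorem, on vectors fixed by a long cycle, is obtained by
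averaging one explicit polytabloid.
\end{abstract}

\maketitle

\section{Introduction}

Each conjugacy class of $S_n$ affords a permutation representation under
conjugation. Following Heide and Zalesski \cite{HZ}, the class is called
\emph{global} when every complex irreducible of $S_n$ is a constituent of this
representation. Which classes are global? The answer is due to Sundaram
\cite{Su}, and our purpose is to give a short proof of it.

\begin{thm}\label{main}
Let $n\geq 2$. The class of cycle type $\lambda\vdash n$ is global if and only
if $\lambda$ has two or more parts, these parts are odd and distinct, and
$\lambda\neq(3,1),(5,3)$. Consequently $S_n$ has a global class exactly when
$n=6$ or $n\geq 8$.
\end{thm}

This statement contains both Theorem 1.1 and Theorem 5.1 of \cite{Su}.

The original proof has two difficult steps. The first is to decide which
irreducibles of $S_k$, for $k$ odd, have a nonzero vector fixed by a $k$-cycle.
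Sundaram did this for prime $k$ and conjectured the general answer \cite{Su2}.
Swanson \cite{Sw} proved the conjecture using the Fomin--Lulov character bound,
estimates for hook products and a computer verification. Yang and Staroletov
\cite{YS} gave another proof by character estimates, and Velmurugan \cite{V}
gave one by way of wreath products and the Littlewood--Richardson rule. The
second step is to combine two cycles. In \cite[Section 4]{Su} this takes a long
examination of skew shapes. Amrutha, Prasad and Velmurugan \cite{APV} carry out
a similar examination for cycles of arbitrary lengths.

We keep Sundaram's plan, and replace both steps by short direct arguments. For
the first, apart from the easy case of hooks, we write down a tableau in which
cyclically consecutive entries always share a row or a column. When its
polytabloid is summed over the powers of the long cycle, one coefficient turns
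out to have only positive terms. For the second, we observe that there is
nothing to do unless the shape has a very long row or column, and that Pieri's
rule then handles every shape but one rectangle. No character estimates, results
on primes or machine computations are needed.

Averaging a polytabloid is a standard way to look for fixed vectors. In
particular Vanzi \cite[Section 2]{Va} uses it, with the same test of positivity,
for Sylow $2$-subgroups. What is new here, to our knowledge, is the tableau of
Lemma~\ref{tour} with the parity argument that follows it, and the short proof
of Lemma~\ref{two}.

\section{Preliminaries}

Write $S^\mu$ for the complex irreducible indexed by $\mu$, $s_\mu$ for the
Schur function, and $\mu^t$ for the transpose of $\mu$. Let $C_n$ be the group
generated by $(1\,2\,\cdots\,n)$, and let $f_n$ be the Frobenius characteristic
of $1\!\uparrow_{C_n}^{S_n}$. By Frobenius reciprocity, $s_\mu$ appears in $f_n$
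exactly when $C_n$ fixes a nonzero vector of $S^\mu$.

If $Z_\lambda$ is the centraliser of a permutation of cycle type $\lambda$, then
the class of that permutation affords $1\!\uparrow_{Z_\lambda}^{S_n}$. So the
class is global exactly when $Z_\lambda$ fixes a nonzero vector in every
$S^\mu$. If the parts of $\lambda$ are distinct, then
$Z_\lambda=\prod_i C_{\lambda_i}$, and the characteristic of this representation
is $\prod_i f_{\lambda_i}$.

Let $c^\mu_{\alpha,\beta}$ be the coefficient of $s_\mu$ in $s_\alpha s_\beta$.
By the Littlewood--Richardson rule, it is the number of semistandard tableaux of
shape $\mu/\alpha$ and weight $\beta$ whose reverse row reading word is a
lattice word. We use the following standard properties \cite[I.5, I.9]{M}.

\begin{prop}\label{LR}
Let $\mu,\alpha,\beta$ denote partitions.
\begin{enumerate}
\item $c^\mu_{\alpha,\beta}=c^\mu_{\beta,\alpha}=c^{\mu^t}_{\alpha^t,\beta^t}$.
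\item Given $\mu$ and $\beta$, some $\alpha$ satisfies $c^\mu_{\alpha,\beta}>0$
if and only if $\beta\subseteq\mu$.
\item \textup{(Pieri's rule)} If $|\mu|=|\alpha|+q$, then $c^\mu_{\alpha,(q)}>0$
if and only if $\mu/\alpha$ is a horizontal strip, that is,
$\mu_1\geq\alpha_1\geq\mu_2\geq\alpha_2\geq\cdots$.
\end{enumerate}
\end{prop}

We also need the construction of $S^\mu$ as a Specht module \cite[\S4]{J}. Let
$T$ be a tableau of shape $\mu$ containing each of $1,\ldots,n$ once, in any
order. Its \emph{tabloid} $\{T\}$ is the sequence $(R_1,R_2,\ldots)$ of its rows,
each regarded as a set. The tabloids of shape $\mu$ form a basis of a permutation
module for $S_n$, and $S^\mu$ is the submodule generated by the
\emph{polytabloid}
\[
e_T=\sum_{\pi\in Q_T}\sgn(\pi)\,\pi\{T\},
\]
where $Q_T$ is the group of permutations preserving each column of $T$.

Finally, $S^{\mu^t}\cong S^\mu\otimes\sgn$ \cite[I.7]{M}, and the hook module
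$S^{(n-k,1^k)}$ is the $k$th exterior power of the module
$U=\{x\in\mathbb{C}^n:\sum_i x_i=0\}$ \cite[Exercise 4.6]{FH}.

\section{The ingredients of the proof}

\begin{defn}
Let $k$ be odd. A partition of $k$ is \emph{bad} if $k\geq3$ and it is
$(k-1,1)$ or $(2,1^{k-2})$. Otherwise it is \emph{good}.
\end{defn}

A bad partition of $k$ has a row or column of length $k-1$, and its number of
rows is $2$ or $k-1$. The partitions $(k)$ and $(1^k)$ are good, and so is every
partition of $k$ containing $(2,2)$ or $(3,1,1)$. The transpose of a good
partition is good.

The following is the part of Swanson's theorem \cite{Sw} that we need. It is
proved from first principles in Section 4.

\begin{prop}\label{cycle}
If $n$ is odd and $\mu\vdash n$ is good, then $s_\mu$ appears in $f_n$.
\end{prop}

The next two lemmas take the place of \cite[Lemmas 3.3--3.5]{Su}.

\begin{lem}\label{sub}
If $q$ is odd and $|\mu|\geq q+2$, then $\mu$ contains a good partition of $q$.
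\end{lem}

\begin{proof}
If $\mu$ contains $(q)$ or $(1^q)$, we are done. Otherwise
$q+2\leq|\mu|\leq(q-1)^2$, so $q\geq5$. Moreover $\mu$ contains $(2,2)$ or
$(3,1,1)$, because a partition containing neither has all its cells, except at
most one, in a single row or column. Enlarge this subdiagram inside $\mu$, one
cell at a time, to a partition of $q$.
\end{proof}

\begin{lem}\label{two}
Let $p>q\geq1$ be odd, with $(p,q)\neq(3,1),(5,3)$. For each $\mu\vdash p+q$
there are good partitions $\alpha\vdash p$ and $\beta\vdash q$ such that
$c^\mu_{\alpha,\beta}>0$.
\end{lem}

\begin{proof}
Note that $p\geq5$ and $p\geq q+2$. Let $\ell$ be the number of rows of $\mu$.
Transposing if necessary, assume that $\mu_1\geq\ell$.

Suppose that $\mu_1<p-1$. Choose a good $\beta\vdash q$ inside $\mu$ by
Lemma~\ref{sub}, and then any $\alpha$ with $c^\mu_{\alpha,\beta}>0$. Since
$\alpha\subseteq\mu$, no row or column of $\alpha$ has length $p-1$, so $\alpha$
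is good.

Now suppose that $\mu_1\geq p-1$, so that $\mu_1>q$. Except for one shape,
treated last, we take $\beta=(q)$ and give a good $\alpha\vdash p$ for which
$\mu/\alpha$ is a horizontal strip.

\smallskip\noindent
\textbf{Case 1:} $\ell\neq2,\,p-1$. Obtain $\alpha$ by deleting the bottom cell
from each of the last $q$ columns of $\mu$. The first column is untouched, so
$\alpha$ has $\ell$ rows and is good.

\smallskip\noindent
\textbf{Case 2:} $\ell=p-1$. Then $\mu$ contains the hook $(p-1,1^{p-2})$ of size
$2p-3$. As $|\mu|$ is even and at most $2p-2$, the shape $\mu$ is $(p,1^{p-2})$
or $(p-1,2,1^{p-3})$. For both, take $\alpha=(3,1^{p-3})$.

\smallskip\noindent
\textbf{Case 3:} $\ell=2$. If $\mu_1\geq p$, take $\alpha=(p)$. Otherwise
$\mu=(p-1,q+1)$, and we take $\alpha=(p-2,2)$ provided that $p>q+2$.

\smallskip
There remains the rectangle $\mu=(q+1,q+1)$ with $p=q+2$. Here $q\geq5$ by
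hypothesis, so $\alpha=(q-1,3)$ and $\beta=(q-2,2)$ are good partitions. Put $2$
in the last two cells of the second row of $\mu/\alpha$, and $1$ in all its other
cells. This is a Littlewood--Richardson tableau of weight $\beta$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}.}
Let $\lambda$ satisfy the stated conditions, and let $p$ and $q$ be its largest
and smallest parts. If $\lambda$ has three or more parts then $p-q\geq4$, so in
every case $(p,q)\neq(3,1),(5,3)$. By Lemma~\ref{two} and
Proposition~\ref{cycle}, every Schur function of degree $p+q$ appears in
$f_pf_q$.

We adjoin the other parts one at a time. Suppose that every Schur function of
degree $d\geq2$ appears in a product $F$ of the $f_i$. Let $r$ be odd, and let
$\mu\vdash d+r$. By Lemma~\ref{sub}, $\mu$ contains a good $\beta\vdash r$, and
then $c^\mu_{\alpha,\beta}>0$ for some $\alpha\vdash d$. As $s_\alpha$ appears in
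$F$ and $s_\beta$ in $f_r$, the function $s_\mu$ appears in $Ff_r$. By induction,
every Schur function of degree $n$ appears in $\prod_i f_{\lambda_i}$, and the
class is global.

Conversely, let the class of type $\lambda$ be global (compare
\cite[Proposition 3.6]{Su}). Since the sign representation occurs, $Z_\lambda$
consists of even permutations. A cycle of even length is an odd permutation, and
so is the involution matching up two cycles of the same odd length. Hence the
parts of $\lambda$ are odd and distinct. For $k\geq2$ the only vectors of
$\mathbb{C}^k$ fixed by $C_k$ are the constant ones, so $s_{(k-1,1)}$ does not
appear in $f_k$. This excludes $\lambda=(n)$. It also excludes $(3,1)$, because
the only partition of $3$ inside $(2,2)$ is $(2,1)$. It excludes $(5,3)$ as well.
Indeed, suppose that $c^{(4,4)}_{\alpha,\beta}>0$ with $\alpha\vdash5$ and
$\alpha\neq(4,1)$. Then $\alpha=(3,2)$. Now $\beta\neq(3)$ by Pieri's rule, and
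$\beta$ has at most two rows, so $\beta=(2,1)$. Thus $s_{(4,4)}$ does not appear
in $f_5f_3$.

Finally, $(n-1,1)$ is global for even $n\geq6$, and $(n-4,3,1)$ is global for odd
$n\geq9$. For $n=2,3,4,5,7$, the only partition into two or more distinct odd
parts is $(3,1)$. \qed

\section{Proof of Proposition \ref{cycle}}

In this section the entries of a tableau are read modulo $n$, so that $C_n$
consists of the rotations $j\mapsto j+k$.

\begin{lem}\label{tour}
Let $\mu\vdash n$ satisfy $\mu_2\geq\mu^t_2\geq2$. There is a tableau $T$ of
shape $\mu$ such that
\begin{enumerate}
\item the rows of $T$, as sets, are successive intervals of $1,\ldots,n$;
\item if $j$ is the largest entry of a row, then $j$ and $j+1$ lie in the same
column.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mu$ have $\ell$ rows. Exactly $m=\mu^t_2$ of them have length at least $2$.
Define column numbers $a_0,\ldots,a_\ell$ by
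\[
(a_0,\ldots,a_m)=
\begin{cases}
(1,\ 2,1,\ \ldots,\ 2,1)&\text{if $m$ is even,}\\
(1,3,\ 2,1,\ \ldots,\ 2,1)&\text{if $m$ is odd,}
\end{cases}
\]
and $a_i=1$ for $i>m$. If $m$ is odd then $\mu_1\geq\mu_2\geq m\geq3$. So in both
cases row $i$ has cells in columns $a_{i-1}$ and $a_i$, and these cells coincide
exactly when $\mu_i=1$.

Fill row $i$ with the interval prescribed by (1), putting its smallest element in
column $a_{i-1}$, its largest in column $a_i$, and the others anywhere. Then (2)
holds. For $j=n$ this is because $a_\ell=a_0=1$.
\end{proof}

\begin{center}
\ytableausetup{centertableaux}
\begin{ytableau}
1&\mathbf{4}&2&3\\
\mathbf{7}&5&6\\
\mathbf{8}\\
\mathbf{9}
\end{ytableau}
\qquad\qquad
\begin{ytableau}
1&2&\mathbf{4}&3\\
6&\mathbf{7}&5\\
\mathbf{10}&8&9\\
\mathbf{11}
\end{ytableau}

\medskip
{\small Figure 1: The tableau $T$ for $m=2$ and $m=3$, with row maxima in bold.}
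\end{center}

\begin{proof}[Proof of Proposition \ref{cycle}]
We must find a nonzero vector of $S^\mu$ fixed by $C_n$.

\smallskip\noindent
\textbf{Case 1:} $\mu$ is not a hook. Since $n$ is odd, $C_n$ consists of even
permutations, so $S^\mu$ and $S^{\mu^t}$ are isomorphic as $C_n$-modules. We may
therefore assume that $\mu_2\geq\mu_2^t\geq2$. Take $T$ as in Lemma~\ref{tour},
with rows $R_1,\ldots,R_\ell$, and let $D$ be the set of row maxima. The vector
\[
v=\sum_{z\in C_n}z^{-1}e_T\in S^\mu
\]
is fixed by $C_n$. The coefficient of $\{T\}$ in $v$ is the sum of $\sgn(\pi)$
over the pairs $(z,\pi)\in C_n\times Q_T$ such that
\begin{equation}\label{pair}
\pi R_i=zR_i\quad\text{for all }i. \tag{$*$}
\end{equation}
The pair $(1,1)$ is one of these. To prove that $v\neq0$, it is thus enough to
show that $\pi$ is even whenever \eqref{pair} holds.

Let $j\in D$. Then $j$ and $j+1$ are distinct entries of one column of $T$. Each
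set $zR_i=\pi R_i$ meets that column at most once, so $z^{-1}(j)$ and
$z^{-1}(j+1)=z^{-1}(j)+1$ lie in different rows of $T$. The rows are intervals,
so $z^{-1}(j)\in D$. Hence the rotation $z$ preserves $D$.

The rows are the arcs obtained by cutting the cycle $1,2,\ldots,n$ after each
element of $D$. Therefore $z$ permutes the sets $R_1,\ldots,R_\ell$, and by
\eqref{pair}, $\pi$ permutes them in the same way. Since $z^n=1$, the permutation
$\pi^n$ preserves every row of $T$. It also preserves every column, so $\pi^n=1$.
As $n$ is odd, $\pi$ is even.

\smallskip\noindent
\textbf{Case 2:} $\mu=(n-k,1^k)$, where $k\neq1,\,n-2$. Let $\omega$ be a
primitive $n$th root of unity. The long cycle has eigenvalues
$\omega,\omega^2,\ldots,\omega^{n-1}$ on $U$. So it has a nonzero fixed vector in
$S^\mu\cong\bigwedge^kU$ as soon as there are $k$ distinct nonzero residues
modulo $n$ with sum zero. If $k$ is even, take $\pm i$ for $1\leq i\leq k/2$. If
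$k$ is odd, then $3\leq k\leq n-4$, and we take $1,2,-3$ together with $\pm i$
for $4\leq i\leq(k+3)/2$. In each list the absolute values are at most $(n-1)/2$,
so the residues are distinct and nonzero.
\end{proof}

\section{Final Remarks}

On a class with distinct cycle lengths, the sign-twisted conjugation action of
\cite{Su2} also has characteristic $\prod_i f_{\lambda_i}$ \cite[Section 2]{Su}.
Hence the classes of Theorem~\ref{main} contain every irreducible for that action
too.

The tableau of Lemma~\ref{tour} also gives the following part of Swanson's
general theorem \cite{Sw}, for $n$ of either parity. For primitive roots of unity
the statement goes back to Klyachko \cite{K}.

\begin{prop}
If $\mu\vdash n$ is neither a hook nor a rectangle, then every $n$th root of
unity is an eigenvalue of an $n$-cycle on $S^\mu$.
\end{prop}

\begin{proof}
The assertion is that every linear character $\chi$ of $C_n$ occurs in $S^\mu$.
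This is unaffected by tensoring with the sign, so we may assume that
$\mu_2\geq\mu_2^t\geq2$ and take $T$ as in Lemma~\ref{tour}. We saw, without using
the parity of $n$, that \eqref{pair} forces the rotation $z$ to permute the rows.
As $\mu$ is not a rectangle, $R_1$ is the only row longer than its cyclic
predecessor. So $z$ preserves the arc $R_1$, whence $z=1$ and $\pi=1$. The
coefficient of $\{T\}$ in $\sum_{z\in C_n}\chi(z)z^{-1}e_T$ is therefore $1$, and
$C_n$ acts on this vector by $\chi$.
\end{proof}

\end{document}
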